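\documentclass{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\def\Eq#1{Eq.~(\ref{#1})}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\Om}{\tilde{\Omega}}

\title{The causal representation of multiloop Feynman integrals with arbitrary numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The canonical form of the Scattering Facet (SF) computes the integral of a scalar Feynman diagram over its loop energies. Its base-fiber structure yields a causal representation with one term for each vertex of the graphical zonotope. In this article, we extend this representation to arbitrary polynomial numerators, at any number of loops. Each scalar term is simply multiplied by a polynomial weight, so that neither contact diagrams nor spurious poles of any order appear. The weights are built from generalized divided differences of the numerator at the poles selected by Loop-Tree Duality (LTD), and are computed from a triangulation of the SF without any division. The formula equals the LTD sum of residues for every numerator. It equals the energy integral whenever the latter converges absolutely, which is decided by the simple cycles of the graph alone. For such numerators, we also prove that every triangulation of the SF, regular or not, gives a spanning tree representation, and that no exact linear formula uses fewer values of the numerator than there are spanning trees.}


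\begin{document}
\maketitle

\section{Introduction}

Numerical approaches to higher order calculations in Quantum Field Theory often start by integrating analytically over the energy components of the loop momenta. Loop-Tree Duality (LTD) writes the result as a sum over the spanning trees of the diagram~\cite{Catani,Bierenbaum,Runkel,CHKR}. Numerators are easy to include in this sum, but its terms have spurious poles that cancel only in the total. These cancellations require dedicated treatment even in the recent one-loop automation of Ref.~\cite{OpenLoops}. Causal representations~\cite{Aguilera,cLTD,CFF} are designed to avoid them.

For scalar diagrams, both representations have a geometric origin. The energy integral of a graph $\Gamma$ is the canonical function of the Scattering Facet (SF) $\mathcal S_\Gamma$ of the Cosmological Polytope~\cite{ABP,AB}. R\'{\i}os-S\'anchez and Rodrigo~\cite{RSR} described the SF as a family of deformed graphical zonotopes over a simplex (see Ref.~\cite{GLX} for general Cayley polytopes), and obtained
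\begin{equation}
\Om(\mathcal S_\Gamma)=\frac{1}{\prod_e 2y_e}\sum_{\kappa\text{ acyclic}}\Om_\kappa .
\label{eq:scalar}
\end{equation}
Here $\Om_\kappa$ is the contribution of the vertex of the zonotope labeled by the acyclic orientation $\kappa$. This \textit{unrefined} causal representation has no spurious poles of any order: each term obeys the generalized Steinmann relations by itself. Its extension to non-scalar integrals was left open in Ref.~\cite{RSR}.

Two earlier results come closest to such an extension. Ref.~\cite{cLTD} treats arbitrary numerators by integrating loop by loop with divided differences, in such a way that the on-shell energies in each denominator have a common sign. The resulting list of terms depends on the numerator, on the momentum routing and on the order of integration, and it is not organized by the vertices of the zonotope. The cross-free family representation~\cite{CFF} is a sum over acyclic orientations, but it requires a numerator of degree at most one in each edge energy. Other numerators must first be decomposed into diagrams of this kind. Cancelling propagators achieves this at the cost of contact diagrams, and we will show that it cannot always be done with convergent integrals.

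Our main result is that no further terms are needed. For every polynomial numerator $\Num$ whose energy integral converges absolutely,
\begin{equation}
\Om_\Gamma[\Num]=\frac{1}{\prod_e 2y_e}\sum_{\kappa\text{ acyclic}}W_\kappa[\Num]\,\Om_\kappa ,
\label{eq:mainintro}
\end{equation}
where the $\Om_\kappa$ are those of \Eq{eq:scalar} and the $W_\kappa[\Num]$ are explicit polynomials in the external and on-shell energies. For all other polynomials, the same formula gives the LTD sum of residues.

The reason is that the integral depends only on the values of $\Num$ at one point for each spanning tree. We interpolate these values in a Newton basis obtained by ordering the simplices of a triangulation of the SF. Bases of this kind are classical in the theory of Stanley-Reisner rings~\cite{KK}. The observation that solves the problem is that, for the SF, the basis has degree at most one in each edge energy. Every numerator can therefore be replaced by one to which the formula of Ref.~\cite{CFF} applies, on the same graph.

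The article is organized as follows. Section~\ref{sec:integrals} defines the integrals and determines when they converge. Section~\ref{sec:trees} derives the spanning tree representation with numerators for all triangulations. The Newton basis is constructed in Section~\ref{sec:newton}. In Section~\ref{sec:causal}, we prove \Eq{eq:mainintro} and study its properties. Examples are collected in Appendix~\ref{app:examples}. Our notation is close to that of Ref.~\cite{RSR}:
\begin{itemize}
\item $\Gamma$ is a connected graph without self-loops, with $N$ vertices, edges labeled $1,\dots,E$, and $L=E-N+1$ loops. Multiple edges are allowed, and a reference orientation is fixed.
\item $x_i$ is the external energy entering vertex $i$, with $\sum_i x_i=0$. The energy flowing along edge $e$ is $q_e$, and its on-shell energy is $y_e$, which includes the complex prescription.
\item $R$ is the ring of polynomials in $x$ and $y$. A \textit{numerator} is a polynomial in the $q_e$ with coefficients in $R$. Masses and three-momenta are treated as constants. We call a numerator \textit{edge-linear} if it has degree at most one in each $q_e$.
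\end{itemize}

\section{Energy integrals with numerators \label{sec:integrals}}

For an edge $e$ directed from $i$ to $j$, let $b_e=\mathbf{x}_i-\mathbf{x}_j$, where the $\mathbf x_i$ are the standard basis vectors of $\mathbb R^N$. Energy conservation reads
\begin{equation}
\sum_e q_e b_e=x .
\label{eq:conservation}
\end{equation}
Its solutions are parametrized by the energies $\ell_1,\dots,\ell_L$ of the edges outside any spanning tree. The solutions for $x=0$ form the cycle space. A simple cycle $C$ with a direction of travel gives a vector $c\in\{0,\pm1\}^E$ in this space. We study
\begin{equation}
\Om_\Gamma[\Num]=\int\prod_{j=1}^L\frac{d\ell_j}{2\pi\imath}\,\frac{\Num}{\prod_e D_e^+D_e^-},\qquad D_e^\pm=y_e\mp q_e ,
\label{eq:integral}
\end{equation}
which is $(-1)^E$ times the Feynman energy integral. The $D_e^\pm/2$ are the barycentric coordinates attached to the $2E$ vertices of the SF, and $\Om_\Gamma[1]=\Om(\mathcal S_\Gamma)$.

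The Feynman contour has real $q$ and $x$, with $\mathrm{Im}\,y_e<0$. All our identities are homogeneous, so we may multiply every energy by $\imath$. From now on, $q$ and $x$ are imaginary on the contour and $\mathrm{Re}\,y_e>0$.

\subsection{The scalar terms}

Let $t\in\mathbb R^N$ with $t_N=0$. An acyclic orientation $\kappa\in\{+,-\}^E$ defines the full-dimensional cone $K_\kappa=\{t:\kappa_e\,b_e\cdot t\ge0\text{ for all }e\}$, and these cones form the normal fan of the graphical zonotope. The terms of \Eq{eq:scalar} are
\begin{equation}
\Om_\kappa=\int_{K_\kappa}d^{N-1}t\,\exp\Big(x\cdot t-\sum_e\kappa_e y_e\,b_e\cdot t\Big).
\label{eq:vertexterm}
\end{equation}
The rays of $K_\kappa$ correspond to the oriented bonds compatible with $\kappa$. These are the vertex subsets $S$ such that $S$ and its complement are connected and all the cut edges $\delta(S)$ point out of $S$. Triangulating $K_\kappa$ with these rays shows that the only poles of $\Om_\kappa$ are their causal thresholds
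\begin{equation}
\lambda_S=\sum_{e\in\delta(S)}y_e-\sum_{i\in S}x_i .
\end{equation}
Ref.~\cite{RSR} labels the same threshold by the complement of $S$. Combinatorial rules to write down $\Om_\kappa$ are given in Refs.~\cite{CFF,RSR}.

\subsection{Convergence from simple cycles \label{sec:convergence}}

Let $\deg_C\Num$ be the degree in $s$ of $\Num(q+sc)$, for a generic solution $q$ of \Eq{eq:conservation}. We prove that, \textit{for given $x$ and $y$, the integral (\ref{eq:integral}) converges absolutely if and only if}
\begin{equation}
\deg_C\Num\le 2|C|-2\qquad\text{for every simple cycle }C .
\label{eq:cyclecondition}
\end{equation}
The polynomials satisfying (\ref{eq:cyclecondition}) form an internal zonotopal space in the sense of Ref.~\cite{HR}. The argument below combines a degree bound for these spaces with the usual power counting~\cite{Weinberg}. Necessity follows from Fubini's theorem, since the integral must converge along almost every line parallel to $c$.

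\paragraph{A degree bound} Let $H$ be a graph with $r\ge1$ loops and integer weights $\nu_e\ge0$, and write $\nu(X)=\sum_{e\in X}\nu_e$. Let $F\neq0$ be a polynomial on its cycle space with $\deg_CF\le\nu(C)-2$ for all its simple cycles. Then
\begin{equation}
\deg F\le\nu(H)-r-1 .
\label{eq:degreebound}
\end{equation}
To see this, replace $F$ by its top homogeneous part, which satisfies the same hypothesis, and use induction on $r+\nu(H)$. The case $r=1$ is immediate. For $r\geq2$, every cycle has $\nu(C)\ge2$, so we can choose an edge $e$ on a cycle with $\nu_e\ge1$. If $q_e$ divides $F$, then $F/q_e$ satisfies the hypothesis with $\nu_e$ lowered by one, and (\ref{eq:degreebound}) follows. Otherwise, $F$ has a nonzero restriction to $q_e=0$, which is the cycle space of $H\setminus e$. Then $\deg F\le\nu(H)-\nu_e-(r-1)-1$, which again gives (\ref{eq:degreebound}).

\paragraph{Power counting} Split the contour into sectors, in each of which the edges are listed by increasing $|q_e|$. In a given sector, let $f_j$ be the first edge whose energy is not determined by $x$ and $q_{f_1},\dots,q_{f_{j-1}}$. The $z_j=q_{f_j}$ are coordinates with $|z_1|\le\dots\le|z_L|$. Let $n_j$ be the number of edges in the list starting at $f_j$ and preceding $f_{j+1}$ (up to the end of the list if $j=L$). The modulus of the denominator is at least a constant times $\prod_j(1+|z_j|)^{2n_j}$.

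Let $H_j$ be the union of the cycles of $\Gamma$ that avoid $f_1,\dots,f_{j-1}$. It has $L-j+1$ loops and at most $n_j+\dots+n_L$ edges. Apply (\ref{eq:degreebound}) to $H_j$ with $\nu_e=2$, at generic fixed values of $z_1,\dots,z_{j-1}$. For every monomial $z^\alpha$ of $\Num$, this gives
\begin{equation}
\sum_{i\ge j}(\alpha_i-2n_i+1)\le-1,\qquad j=1,\dots,L .
\end{equation}
Hence the successive integrals of $\prod_j(1+|z_j|)^{\alpha_j-2n_j}$ over $z_L,\dots,z_1$ converge, which proves sufficiency.

We call a numerator \textit{convergent} if it satisfies (\ref{eq:cyclecondition}) for all $x$ and $y$. Its integral is then continuous in $x$ and $y$, by dominated convergence. Edge-linear numerators are convergent, because $|C|\le2|C|-2$.

\section{Triangulations and the spanning tree representation \label{sec:trees}}

\subsection{Poles and spanning trees}

Fix $a\in\mathbb R^E$ such that $a\cdot c\neq0$ for every simple cycle, for instance $a_e=2^{-e}$. Directing each cycle so that $a\cdot c>0$ defines an acyclic cycle signature. For a spanning tree $T$ and an edge $g\notin T$, let $c(T,g)$ be the fundamental cycle, with entry $+1$ at $g$. We define
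\begin{equation}
\sigma_g^T=\mathrm{sign}\big(a\cdot c(T,g)\big),\qquad A_T=\big\{D_g^{\sigma_g^T}:g\notin T\big\}.
\end{equation}
Let $q^T$ be the solution of \Eq{eq:conservation} at which the $L$ denominators in $A_T$ vanish. Its components are integer linear combinations of the $x_i$ and of the $y_g$ with $g\notin T$. Any solution of \Eq{eq:conservation} can be written as
\begin{equation}
q=q^T-\sum_{g\notin T}\sigma_g^T\,D_g^{\sigma_g^T}\,c(T,g).
\label{eq:shift}
\end{equation}

The vertices of the SF whose coordinates are not in $A_T$ span a simplex. These simplices form a regular triangulation, and all regular triangulations arise in this way~\cite{Ding,RSR}. The corresponding LTD sum is
\begin{equation}
J_a[\Num]=\sum_T\Num(q^T)\,\omega_T,\qquad
\omega_T=\prod_{g\notin T}\frac1{2y_g}\prod_{e\in T}\frac1{y_e^2-(q_e^T)^2}.
\label{eq:LTD}
\end{equation}

We will use a dual description of these data, in terms of the affine functions
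\begin{equation}
u_e(t)=b_e\cdot t+a_e .
\end{equation}
Since $c\cdot u(t)=c\cdot a\neq0$, the edges with $u_e(t)=0$ never contain a cycle. The vertices of the arrangement of hyperplanes $u_e=0$ are therefore in bijection with the spanning trees. At the vertex $t^T$,
\begin{equation}
u_e(t^T)=0\ \text{ for }e\in T,\qquad u_g(t^T)=a\cdot c(T,g)\ \text{ for }g\notin T ,
\label{eq:uT}
\end{equation}
so that $\sigma_g^T$ is the sign of $u_g(t^T)$.

\subsection{A generating function}

We need two identities:
\begin{align}
\Om_\Gamma[\Num]&=J_a[\Num] &&\text{for convergent }\Num,\label{eq:LTDtheorem}\\
\Om_\Gamma[\mathcal M]&=\frac1{\prod_e2y_e}\sum_{\kappa\text{ acyclic}}\mathcal M(\kappa y)\,\Om_\kappa &&\text{for edge-linear }\mathcal M .\label{eq:linear}
\end{align}
Here $\mathcal M(\kappa y)$ means that each $q_e$ is replaced by $\kappa_ey_e$, with $x$ left unchanged. The first identity is multiloop LTD~\cite{Runkel,CHKR}, usually derived assuming that arcs at infinity do not contribute. The second is due to Capatti~\cite{CFF}. We derive both from the generating function $G(a)=\Om_\Gamma[e^{-a\cdot q}]$, so that no assumption beyond (\ref{eq:cyclecondition}) is needed.

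\paragraph{Time representation} For each edge,
\begin{equation}
\frac{e^{-a_eq_e}}{D_e^+D_e^-}=\frac1{2y_e}\int_{\mathbb R}d\tau_e\,e^{q_e\tau_e-y_e|\tau_e+a_e|}.
\end{equation}
Choose a spanning tree, and set $\tau_e=b_e\cdot t$ on the tree and $\tau_g=b_g\cdot t+v_g$ outside it. The Jacobian is one, and $q\cdot\tau=x\cdot t+\sum_gq_gv_g$. The loop integration is then a Fourier inversion at $v=0$, which is allowed because the function of $v$ and its transform are both continuous and integrable. For every $a\in\mathbb R^E$, we obtain
\begin{equation}
G(a)=\frac1{\prod_e2y_e}\int d^{N-1}t\;e^{\phi(t)},\qquad\phi(t)=x\cdot t-\sum_ey_e|u_e(t)| .
\label{eq:time}
\end{equation}
Moreover, for convergent $\Num$,
\begin{equation}
\Num(-\partial_a)\,G(a)=\Om_\Gamma[\Num e^{-a\cdot q}]
\label{eq:derivative}
\end{equation}
as distributions in $a$. The right-hand side is continuous in $a$, since $|e^{-a\cdot q}|=1$ on the contour.

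\paragraph{Edge-linear numerators} The variable $a_e$ appears only in the factor $e^{-y_e|u_e|}$ of \Eq{eq:time}. A single derivative $-\partial_{a_e}$ multiplies this factor by $y_e\,\mathrm{sign}(u_e)$ and produces no delta function. Thus $\mathcal M(-\partial_a)$ inserts the factor $\mathcal M(y\,\mathrm{sign}\,u)$ in the integral. The result is continuous in $a$ by dominated convergence. At $a=0$, the signs are constant inside each cone $K_\kappa$, and we obtain \Eq{eq:linear}.

\paragraph{Convergent numerators} Take $a$, $x$ and $y$ generic. We use Brion's theorem~\cite{Brion,Barvinok} in the following form. Let $P$ be a polyhedron with at least one vertex, and $\phi$ an affine function, not constant on any edge of $P$, such that $e^\phi$ is integrable on $P$. Then $\int_Pe^\phi$ is the sum of the integrals of $e^\phi$ over the tangent cones at the vertices of $P$, each analytically continued in $\phi$.

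This applies to every region of the arrangement $u_e=0$. Using $x=\sum_eq_e^Tb_e$ and \Eq{eq:uT}, the exponent near $t^T$ is
\begin{equation}
\phi=-a\cdot q^T+\sum_{e\in T}\big(q_e^Tu_e-y_e|u_e|\big).
\end{equation}
The $u_e$ with $e\in T$ are coordinates with unit Jacobian, and the tangent cones at $t^T$ are their $2^{N-1}$ orthants. Summing over these gives a factor $(y_e-q_e^T)^{-1}+(y_e+q_e^T)^{-1}$ for each $e\in T$. Therefore
\begin{equation}
G(a)=\sum_Te^{-a\cdot q^T}\omega_T
\end{equation}
on the open cone of vectors with the same cycle signature as $a$. Applying \Eq{eq:derivative} and letting $a\to0$ inside this cone proves \Eq{eq:LTDtheorem}.

If $\Num$ is not convergent, the same limit of $\Num(-\partial_a)G$ exists and equals $J_a[\Num]$. It is the integral regulated by splitting the interaction times, and it may depend on the signature.

\subsection{Non-regular triangulations}

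Any full-dimensional simplex on the vertices of the SF is specified by a spanning tree and one sign for each edge outside it~\cite{RSR}. It therefore defines a term of the form $\Num(q^T)\,\omega_T$. \textit{For convergent $\Num$, the sum of these terms over any triangulation of the SF that uses only its vertices equals $\Om_\Gamma[\Num]$.}

Indeed, the sum is a linear function of the incidence vector of the triangulation, whose entries record which simplices appear. By \Eq{eq:LTDtheorem}, this function equals $\Om_\Gamma[\Num]$ on all regular triangulations. For any point configuration, the incidence vector of every triangulation is an affine combination of those of the regular ones~\cite{DHSS}, and the claim follows.

\section{Interpolation on the scattering facet \label{sec:newton}}

We write $\Num\equiv\Num'$ if $\Num(q^T)=\Num'(q^T)$ in $R$ for every spanning tree. Equivalent numerators have the same sum $J_a$. In this section, we prove that every numerator is equivalent to an edge-linear one with coefficients in $R$.

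\subsection{An ordering of the spanning trees \label{sec:ordering}}

The fundamental cut of an edge $e\in T$ consists of $e$ and the edges $g\notin T$ with $c(T,g)_e\neq0$. The edge $e$ is called (internally) \textit{passive} if it is not the smallest edge of this cut. Let $P_T$ be the set of passive edges. For $e\in P_T$, with $f$ the smallest edge of its cut, set $\rho_e^T=\sigma_f^T\,c(T,f)_e$. In words, $e$ is oriented along the directed fundamental cycle of $f$. We attach to each tree a monomial and a height,
\begin{equation}
m_T=\prod_{e\in P_T}D_e^{\rho_e^T},\qquad h(T)=\sum_{g\notin T}2^{-g}\,|a\cdot c(T,g)| .
\label{eq:monomial}
\end{equation}
Each $m_T$ is edge-linear. These definitions have two properties.
\begin{itemize}
\item[(i)] \textit{If $T'\neq T$ and no factor of $m_T$ belongs to $A_{T'}$, then $h(T')>h(T)$.}
\item[(ii)] \textit{For every factor $D$ of $m_T$, there is a tree $T'$ with $h(T')<h(T)$ and $A_{T'}\subset A_T\cup\{D\}$.}
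\end{itemize}

To prove them, let $w_e=2^{-e}$ and $H(t)=\sum_ew_e|u_e(t)|$, so that $h(T)=H(t^T)$. Fix $T$, and consider the vector $p=\sum_{g\notin T}\sigma_g^Tw_g\,c(T,g)$. It lies in the cycle space, so $p\cdot u(t)$ does not depend on $t$. Its value at $t^T$ is $h(T)$, and hence
\begin{equation}
H(t)-h(T)=\sum_e\big(w_e|u_e(t)|-p_eu_e(t)\big).
\label{eq:height}
\end{equation}
For $g\notin T$, we have $p_g=\sigma_g^Tw_g$. The corresponding summand is nonnegative, and it vanishes when $u_g$ has sign $\sigma_g^T$. For $e\in T$, $p_e$ is a signed sum of the $w_g$ over the other edges of the fundamental cut. Since $w_f>\sum_{g>f}w_g$ for every $f$,
\begin{equation}
|p_e|<w_e\ \text{ for }e\in T\setminus P_T,\qquad\rho_e^Tp_e>w_e\ \text{ for }e\in P_T .
\label{eq:activity}
\end{equation}
Thus the summand of a tree edge with $u_e\neq0$ is strictly positive, unless $e\in P_T$ and $u_e$ has sign $\rho_e^T$.

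For (i), evaluate \Eq{eq:height} at $t^{T'}$. The hypothesis excludes the exceptional case just described, so all summands are nonnegative. Any edge of $T\setminus T'$ gives a strictly positive one.

For (ii), let $D=D_e^{\rho}$ with $\rho=\rho_e^T$. Leave $t^T$ along the half-line on which $u_e=\rho s$, with $s\ge0$, and $u_{e'}=0$ for the other edges of $T$. As long as no $u_g$ with $g\notin T$ vanishes, \Eq{eq:height} gives $H=h(T)-s(\rho p_e-w_e)$, which decreases linearly by (\ref{eq:activity}). Since $H\ge0$, there is a first $s>0$ at which some $u_f$ with $f\notin T$ vanishes. Only the edges of the fundamental cut of $e$ vary along the half-line. Therefore $T'=(T\setminus e)\cup f$ is a spanning tree, and the point reached is $t^{T'}$. No further $u_g$ vanishes there, so the remaining signs are unchanged, while $\sigma_e^{T'}=\rho$. This proves (ii).

\subsection{The Newton expansion \label{sec:expansion}}

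\textit{For every numerator $\Num$, there are unique polynomials $\Num[T]\in R$ such that}
\begin{equation}
\Num\equiv\sum_T\Num[T]\,m_T .
\label{eq:newton}
\end{equation}

\paragraph{Uniqueness} By (i), $m_T(q^{T'})=0$ whenever $T'\neq T$ and $h(T')\le h(T)$. Moreover, $m_T(q^T)\neq0$, because $q^T$ does not involve the on-shell energies of the edges of $T$. Evaluating \Eq{eq:newton} at the points $q^T$ thus gives a triangular system, whose only solution is
\begin{equation}
\Num[T]=\frac1{m_T(q^T)}\Big(\Num(q^T)-\sum_{h(T')<h(T)}\Num[T']\,m_{T'}(q^T)\Big).
\label{eq:divided}
\end{equation}
This generalizes the recursion for divided differences. The factors of $m_T(q^T)$ are spurious denominators of LTD, so the essential point is that the division is exact.

\paragraph{Existence} We construct the coefficients without dividing. Let $\mu$ be any product of denominators $D_e^\pm$. If every set $A_T$ contains a factor of $\mu$, then $\mu\equiv0$. Otherwise, let $T(\mu)$ be a tree of least height among those for which $A_T$ contains no factor of $\mu$. Then
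\begin{equation}
m_{T(\mu)}\text{ divides }\mu .
\label{eq:divides}
\end{equation}
In fact, if a factor of $m_{T(\mu)}$ were absent from $\mu$, property (ii) would give a lower tree $T'$ such that $A_{T'}$ contains no factor of $\mu$. In particular, $\mu=1$ gives a tree $T_0$ with $m_{T_0}=1$.

Now consider a term $m_TF$, with $F$ a polynomial. Substituting \Eq{eq:shift} in $F$ and expanding gives polynomials $F_D$ such that
\begin{equation}
m_TF=F(q^T)\,m_T+\sum_{D\in A_T}(m_TD)\,F_D
\label{eq:step}
\end{equation}
on the solutions of \Eq{eq:conservation}. The first term has the required form. Each product $\mu=m_TD$ is either equivalent to zero or, by (\ref{eq:divides}), a multiple of $m_{T'}$ with $T'=T(\mu)$. In the second case, $T'\ne T$ because $D\in A_T$, and $A_{T'}$ contains no factor of $m_T$. Hence $h(T')>h(T)$ by (i).

Start from $\Num=m_{T_0}\Num$ and apply \Eq{eq:step} to the trees in order of increasing height. Each tree is visited once, and the procedure ends with \Eq{eq:newton}. This completes the proof.

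\paragraph{Degrees} The procedure preserves integer coefficients and the total degree in $(q,x,y)$. If $\Num$ is homogeneous of degree $d$, then $\Num[T]$ is homogeneous of degree $d-|P_T|$, and vanishes if this number is negative. By linearity over $R$, a numerator of degree $r$ in the $q_e$ only involves trees with $|P_T|\le r$. There are at most $\binom{L+r}{r}$ of them, since their monomials are linearly independent polynomials of degree at most $r$ in the loop energies.

\paragraph{Matrix form} Multiplication by $q_e$ acts on the basis $m_T$ through the matrix $(Q_e)_{TT'}=(q_em_{T'})[T]$. These matrices commute, and their entries are integer polynomials in $x$ and $y$. Since $m_{T_0}=1$,
\begin{equation}
\Num[T]=\big(\Num(Q_1,\dots,Q_E)\big)_{TT_0}.
\label{eq:opitz}
\end{equation}
The $Q_e$ are computed once for each graph and then serve for every numerator. \Eq{eq:opitz} is a multiloop analogue of Opitz's formula for divided differences~\cite{deBoor}.

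\paragraph{Geometric interpretation} Assigning $\Num(q^T)$ to the simplex of $T$ defines a continuous piecewise polynomial function on the cone over the SF. Such functions form the Stanley-Reisner ring of the triangulation~\cite{Billera}, studied for Lawrence polytopes in Ref.~\cite{HS}. Properties (i) and (ii) say that the height defines a shelling, and \Eq{eq:newton} is the expansion in the associated basis of Kind and Kleinschmidt~\cite{KK}. At $x=y=0$, the $m_T$ reduce to activity monomials of the kind used in zonotopal algebra~\cite{HR}.

\section{The causal representation \label{sec:causal}}

\subsection{Polynomial weights}

We can now state the main result. \textit{For every numerator $\Num$,}
\begin{equation}
J_a[\Num]=\frac1{\prod_e2y_e}\sum_{\kappa\text{ acyclic}}W_\kappa[\Num]\,\Om_\kappa ,\qquad
W_\kappa[\Num]=\sum_{\substack{T:\ \kappa_e=-\rho_e^T\\ \text{for all }e\in P_T}}\Num[T]\prod_{e\in P_T}2y_e\ \in R .
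\label{eq:main}
\end{equation}
\textit{If $\Num$ is convergent, this sum equals $\Om_\Gamma[\Num]$ for all imaginary $x$ and $\mathrm{Re}\,y_e>0$.}

To prove it, let $\mathcal M=\sum_T\Num[T]\,m_T$. By \Eq{eq:newton}, $J_a[\Num]=J_a[\mathcal M]$. The numerator $\mathcal M$ is edge-linear and hence convergent, so $J_a[\mathcal M]=\Om_\Gamma[\mathcal M]$ by \Eq{eq:LTDtheorem}. Now apply \Eq{eq:linear}. The value
\begin{equation}
m_T(\kappa y)=\prod_{e\in P_T}(1-\rho_e^T\kappa_e)\,y_e
\end{equation}
shows that $\mathcal M(\kappa y)=W_\kappa[\Num]$, which proves \Eq{eq:main}. For convergent $\Num$, \Eq{eq:LTDtheorem} identifies the result with $\Om_\Gamma[\Num]$ at generic kinematics. Both are continuous, because $\mathrm{Re}\,\lambda_S>0$, so they agree everywhere.

For $\Num=1$, only $T_0$ contributes and we recover \Eq{eq:scalar}. In general, the method is the following:
\begin{enumerate}
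\item Order the edges, choose $a$, and list the sets $A_T$ and the monomials $m_T$.
\item Compute the polynomials $\Num[T]$ with \Eq{eq:step} or \Eq{eq:opitz}.
\item Multiply each term of the scalar causal representation by its weight $W_\kappa[\Num]$.
\end{enumerate}
The last step works with any expression for $\Om_\kappa$, including the refined forms of Refs.~\cite{CFF,RSR}.

\paragraph{Absence of spurious poles} The function $\Om_\kappa$ is the canonical function of the tangent cone of the zonotope at a vertex. Its iterated residues in the causal thresholds are either zero or canonical functions of faces of this cone, so only simple poles occur at each step. An iterated residue of $W_\kappa\Om_\kappa$ is therefore the same residue of $\Om_\kappa$ times the restriction of $W_\kappa$. Consequently, every iterated residue forbidden by the generalized Steinmann relations of Ref.~\cite{RSR} vanishes term by term in \Eq{eq:main}.

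\paragraph{Values at the vertices} The weights depend on $a$ and on the order of the edges, but their values at the corresponding vertices do not:
\begin{equation}
W_\kappa[\Num]=\Num(\kappa y)\qquad\text{at}\quad x=\sum_e\kappa_ey_eb_e .
\end{equation}
Indeed, since $\kappa$ is acyclic, the region $\{\kappa_eu_e>0\}$ is nonempty. It has a vertex $t^T$, for which $\sigma_g^T=\kappa_g$ for all $g\notin T$. At the stated value of $x$, we then have $q^T=\kappa y$, and $W_\kappa[\Num]=\mathcal M(q^T)=\Num(q^T)$.

\paragraph{Raised propagators} A propagator raised to the power $\nu$ is a path of $\nu$ edges with equal on-shell energies and with $x_i=0$ at its inner vertices. Individual terms of \Eq{eq:LTD} are singular at such kinematics. The terms of \Eq{eq:main} are not, so raised propagators are obtained by direct substitution.

\subsection{Minimal number of evaluations}

By \Eq{eq:divided}, all the weights are determined by one value of the numerator for each spanning tree. This number is optimal. Fix imaginary $x$ and generic real $y_e>0$, and suppose that
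\begin{equation}
\Om_\Gamma[\Num]=\sum_{i=1}^n\gamma_i\,\Num(\ell^{(i)})
\label{eq:cubature}
\end{equation}
for all convergent $\Num$, with fixed $\gamma_i\in\mathbb C$ and $\ell^{(i)}\in\mathbb C^L$. \textit{Then $n$ is at least the number of spanning trees of $\Gamma$.}

We use the positivity argument familiar from cubature theory~\cite{Stroud}. At these kinematics, the $m_T$ are linearly independent functions of $\ell$, since the matrix $m_T(q^{T'})$ is triangular with nonzero diagonal. If $n$ were smaller than the number of trees, some nonzero linear combination $F$ of them would vanish at all the $\ell^{(i)}$. As $P_T$ contains no cycle, $\deg_CF\le|C|-1$. The numerator $\Num(\ell)=F(\ell)\,\overline{F(-\bar\ell)}$ is therefore convergent, and the right-hand side of \Eq{eq:cubature} vanishes for it. On the contour, however, $\Num=|F|^2$ and $D_e^+D_e^->0$. The left-hand side is then positive, which is a contradiction.

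\subsection{Comparison with the reduction to contact diagrams}

The usual way to lower the degree of a numerator is to cancel propagators with $q_e^2=y_e^2-D_e^+D_e^-$. Together with energy conservation, this aims at a sum of terms
\begin{equation}
\mathcal M\prod_{e\in K}D_e^+D_e^- ,
\label{eq:contact}
\end{equation}
where $\mathcal M$ is edge-linear and involves only the edges outside $K$. \textit{There are convergent numerators that are not sums of convergent terms of this form.}

Our example adapts the counterexample of Ardila and Postnikov on internal zonotopal spaces~\cite{AP}. Take a cyclically oriented triangle with doubled edges, with parallel pairs $(1,2)$, $(3,4)$ and $(5,6)$, and let
\begin{equation}
\Num=(q_1+q_2)\,q_1q_2q_3q_4q_5q_6 .
\end{equation}
Its degree is two along the cycles of length two and four along those of length three, so it is convergent. Its total degree in the loop energies is seven.

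Now consider a nonzero convergent term (\ref{eq:contact}). By (\ref{eq:cyclecondition}), $K$ contains no cycle. If an edge $g$ closes a cycle $C$ with edges of $K$, the product over $K$ already has degree $2|C|-2$ along $C$. Then $\mathcal M$ is constant along $C$, and we may set $q_g=0$ in it. The degree of the term is therefore at most $6$, $2+4$ and $4$ for $|K|=0,1,2$, respectively. No sum of such terms equals $\Num$. Nevertheless, \Eq{eq:main} applies to this numerator, because \Eq{eq:newton} only requires equality at the points $q^T$.

\section{Conclusions and outlook}

We have extended the causal representation of the SF from scalar integrals to all polynomial numerators and to raised propagators. The graphical zonotope still determines every denominator, and the numerator only assigns a polynomial weight to each of its vertices. A triangulation of the SF relates the two known representations: the sum over spanning trees uses the values of the numerator, while the causal representation uses its divided differences.

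Two questions remain open. The weights preserve the overall degree of the numerator, but we have not shown that each term also obeys the ultraviolet power counting of every subgraph. It would be useful to know whether the freedom in the choice of weights can achieve this. Moreover, our results are analytic, and we have not compared their numerical cost with that of Refs.~\cite{cLTD,CFF}. The matrices $Q_e$ are a natural starting point for such a comparison.

\appendix

\section{Benchmark graphs \label{app:examples}}

We take $a_e=2^{-e}$ in all the examples.

\subsection{One-loop graphs}

Orient the $E$ edges cyclically, write $q_e=\ell+k_e$, and set $z_e=y_e-k_e$. For the tree $T_j$ that omits edge $j$, we have $A_{T_j}=\{D_j^+\}$ and $m_{T_j}=\prod_{e>j}(z_e-\ell)$. \Eq{eq:newton} is then ordinary Newton interpolation, and
\begin{equation}
W_\kappa[\Num]=\sum_{j\ge j(\kappa)}\Num[z_j,\dots,z_E]\prod_{e>j}(-2y_e).
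\end{equation}
Here $j(\kappa)$ is the largest edge with $\kappa_e=+$, and the brackets are the usual divided differences, which also appear in Ref.~\cite{cLTD}.

\subsection{Multiloop banana graph}

Orient all the edges from vertex $1$ to vertex $2$. The tree $T_j$ consists of edge $j$, and $q^{T_j}$ has components $y_e$ for $e<j$ and $-y_e$ for $e>j$. The monomials are $m_{T_1}=1$ and $m_{T_j}=D_j^-$ for $j\ge2$. In terms of the partial sums $V_j=\Num[T_1]+\sum_{k=2}^j2y_k\,\Num[T_k]$, \Eq{eq:divided} becomes
\begin{equation}
V_1=\Num(q^{T_1}),\qquad V_j=V_{j-1}+2y_j\,\frac{\Num(q^{T_j})-V_{j-1}}{x_1-\sum_{e<j}y_e+\sum_{e\ge j}y_e},
\end{equation}
where every division is exact. For any number of loops and any convergent numerator,
\begin{equation}
\Om_\Gamma[\Num]=\frac1{\prod_e2y_e}\left(\frac{V_E}{\sum_ey_e-x_1}+\frac{V_1}{\sum_ey_e+x_1}\right).
\end{equation}

\subsection{Square graph with a chord}

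Let the edges $1,\dots,5$ be $1\to2$, $2\to3$, $1\to3$, $3\to4$ and $1\to4$. The eight spanning trees, in order of increasing height, are
\begin{equation}
\begin{array}{c|c|c|c}
k&T&A_T&m_k\\\hline
1&\{1,2,4\}&D_3^-,\ D_5^-&1\\
2&\{1,2,5\}&D_3^-,\ D_4^+&D_5^-\\
3&\{1,3,4\}&D_2^+,\ D_5^-&D_3^-\\
4&\{1,3,5\}&D_2^+,\ D_4^+&D_3^-D_5^-\\
5&\{1,4,5\}&D_2^+,\ D_3^+&D_4^+D_5^-\\
6&\{2,3,4\}&D_1^+,\ D_5^-&D_2^+D_3^-\\
7&\{2,3,5\}&D_1^+,\ D_4^+&D_2^+D_3^-D_5^-\\
8&\{2,4,5\}&D_1^+,\ D_3^+&D_2^+D_4^+D_5^-
\end{array}\notag
\end{equation}
Consider $\Num=(y_3^2-q_3^2)(y_5^2-q_5^2)=m_4D_3^+D_5^+$. It is convergent. It has degree four along the cycle $\{3,4,5\}$, so energy conservation alone cannot make it edge-linear. We use
\begin{equation}
D_5^+=\lambda_{(1,2,3)}-D_4^+,\qquad D_3^+=\lambda_{(1,2,4)}-2y_4-D_2^++D_4^+,\qquad D_3^+D_4^+D_5^-\equiv0 .
\end{equation}
The last relation gives $m_4D_4^+\equiv2y_3m_5$, and therefore
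\begin{equation}
\Num\equiv\lambda_{(1,2,3)}\Big[\big(\lambda_{(1,2,4)}-2y_4\big)\,m_4+2y_3\,m_5-m_7\Big].
\end{equation}
Only the six acyclic orientations with $\kappa_3=\kappa_5=+$ have a nonzero weight, namely
\begin{equation}
W_\kappa[\Num]=4y_3y_5\,\lambda_{(1,2,3)}\,\big(x_3+y_3+\kappa_2y_2-\kappa_4y_4\big).
\end{equation}

This can be checked by hand at $x=0$ and $y_e=1$. For $(\kappa_1,\kappa_2)=(+,+),(+,-),(-,+)$, the values of $\Om_\kappa$ are $\frac1{18},\frac1{12},\frac1{12}$ if $\kappa_4=+$, and $\frac2{27},\frac1{18},\frac1{18}$ if $\kappa_4=-$. \Eq{eq:main} gives
\begin{equation}
\Om_\Gamma[\Num]=\frac8{32}\left(\frac1{18}-\frac1{12}+\frac1{12}+\frac6{27}+\frac1{18}+\frac3{18}\right)=\frac18 .
\end{equation}
On the other hand, cancelling propagators $3$ and $5$ leaves a tadpole, equal to $1/2$, times a bubble, equal to $1/4$.

\end{document}
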